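\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sign}{sign}
\newcommand{\ind}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Rt}{\mathscr{R}}
\newcommand{\El}{\E^{\mathrm{c}}}
\newcommand{\Es}{\E^{\mathrm{s}}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\pow}[1]{^{\langle #1\rangle}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
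\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title[Beurling--Deny formula and Muckenhoupt weights]{Beurling--Deny formula for convex functionals: non-symmetric forms and Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a Dirichlet form, not necessarily symmetric or regular, with semigroup $T_t$, and let $\Phi$ be a nonnegative convex function with $\Phi(0) = 0$. When $\Phi''$ is a Muckenhoupt $A_\infty$ weight, we determine all $u$ for which $-\tfrac{d}{dt}\bigr\vert_{t = 0} \int \Phi(T_t u) \, dm$ is finite, and we prove a Beurling--Deny formula for this derivative. For every other nonzero $\Phi$ the result fails, already for a symmetric one-dimensional diffusion. This extends the theorem of Gutowski and Kwaśnicki on Sobolev--Bregman forms, which concerns $\Phi(s) = \abs{s}^p$ and regular symmetric forms. A Hardy--Stein identity follows in the same generality.
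\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{Sobolev--Bregman form} of a Dirichlet form $\E$ with semigroup $T_t$ is
\begin{align}
\label{eq:pform}
 \E_p(u) & = \lim_{t \to 0^+} \frac{1}{t} \int_E (u - T_t u) \, u\pow{p - 1} dm ,
\end{align}
where $1 < p < \infty$ and $s\pow{\alpha} = \abs{s}^\alpha \sign s$. Expressions of this kind go back to~\cite{s,v}, see also~\cite{lps}, and the name comes from~\cite{bgpr}. They are used to study Hardy inequalities~\cite{bds,bjlp} and Hardy--Stein identities~\cite{bbl,bgp,g}.

After partial results in~\cite{bgp,bjlp,g}, Gutowski and Kwaśnicki~\cite{gk} described $\E_p$ for all regular symmetric Dirichlet forms. They showed that, for $u \in L^p$, a finite limit~\eqref{eq:pform} exists exactly when $u\pow{p/2} \in \D(\E)$, and they expressed it through the Beurling--Deny decomposition of $\E$. To our knowledge this is the most general result of its type. Related work deals with Hardy--Stein identities: Bañuelos and Kim~\cite{bk} treat non-symmetric Lévy processes, while general convex functions are considered by Bogdan, Kutek and Pietruska-Pałuba~\cite{bkp} for martingales and Lévy operators, and by Klimsiak and Rozkosz~\cite{kr} for harmonic functions of symmetric forms.

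Here we remove both assumptions on the form in~\cite{gk}, symmetry and regularity, and we find the exact class of convex functions that can replace $\abs{s}^p$. We also prove that~\eqref{eq:pform} equals $-\tfrac{1}{p} \tfrac{d}{dt} \norm{T_t u}_p^p$ at $t = 0$ for \emph{every} $u \in L^p$. This derivative motivates~\cite{gk}, but the theorem proved there concerns the limit~\eqref{eq:pform} only.

As in~\cite{gk}, we change the variable to obtain a function $v \in \D(\E)$, and we approximate by Lipschitz functions of $v$. The explicit inequality for powers used there is replaced by two observations. The energy of $v$, viewed as a measure on pairs of values of $v$, converges in a sense strong enough for discontinuous integrands. Moreover, the change of variable turns $\Phi''$ into an $A_2$ weight, which controls the error of the approximation.

\medskip

Let $(E, m)$ be a $\sigma$-finite measure space. A \emph{Dirichlet form} is understood as in~\cite{mr}: it is a densely defined, nonnegative, closed bilinear form $\E$ on real $L^2(E)$ which satisfies the weak sector condition, and whose semigroup $T_t$ and dual semigroup $\hat{T}_t$ are both sub-Markovian. We write $\E(v) = \E(v, v)$, and $\Es$ for the symmetric part of $\E$. The symbol $\Delta$ stands for the diagonal of a product space.

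Without a topology there is no jumping measure on $E$, but there is one on the range of each $v \in \D(\E)$. By Lemma~\ref{lem:key}, a unique Radon measure $J_v$ on $\R^2 \setminus \Delta$ satisfies
\begin{align}
\label{eq:Jv}
 \iint g(a) f(b) J_v(da, db) & = -\E(f(v) - f(0), g(v) - g(0))
\end{align}
for all $f, g \in C_c^\infty(\R)$ with disjoint supports, and
\begin{align}
\label{eq:local}
 \El(v) & := \E(v) - \frac{1}{2} \iint (b - a)^2 J_v(da, db) \ge 0 .
\end{align}
If $\E$ is regular, then $\El$ is the strongly local part of $\Es$. In that case $\E$ has a jumping measure $J$, possibly non-symmetric, a killing measure $k$ and a dual killing measure $\hat{k}$; see Section~\ref{sec:pre}.

Throughout, $\Phi : \R \to [0, \infty)$ is convex, $\Phi(0) = 0$, and $\Phi$ is not identically zero. We denote by $\ph$ its derivative (any subgradient at corners), and by $w$ the density of the absolutely continuous part of the measure $\Phi''$. We set
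\begin{align*}
 \Psi(s) & = \int_0^s \sqrt{w(r)} \, dr , & F(a, b) & = \Phi(b) - \Phi(a) - \ph(a) (b - a) .
\end{align*}
We write $\Phi'' \in A_\infty$ if $\Phi''$ is absolutely continuous and $w$ is a Muckenhoupt $A_\infty$ weight. The latter means that $w > 0$ almost everywhere and, for some $\eps > 0$ and all bounded intervals $I$,
\begin{align}
\label{eq:Ainfty}
 \abs{\{s \in I : w(s) > \eps w_I\}} & \ge \eps \abs{I} ,
\end{align}
where $w_I$ is the mean value of $w$ over $I$. Then $\Psi$ is a homeomorphism of $\R$, and the infimum $c_\Phi$ and the supremum $C_\Phi$ of $2 F(a, b) / (\Psi(b) - \Psi(a))^2$ over $a \ne b$ are positive and finite (Lemma~\ref{lem:weights}). For $\Phi(u) \in L^1(E)$ we study
\begin{align*}
 \E_\Phi^{(t)}(u) & = \frac{1}{t} \int_E (u - T_t u) \ph(u) \, dm , & \Rt_\Phi^{(t)}(u) & = \frac{1}{t} \int_E (\Phi(u) - \Phi(T_t u)) \, dm .
\end{align*}

\begin{theorem}[Beurling--Deny formula]
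\label{thm:main}
Let $\E$ be a Dirichlet form and $\Phi'' \in A_\infty$. Suppose that $\Phi(u) \in L^1(E)$, and let $v = \Psi(u)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $t \to 0^+$, both $\E_\Phi^{(t)}(u)$ and $\Rt_\Phi^{(t)}(u)$ converge to the same limit $\E_\Phi(u) \in [0, \infty]$. This limit is finite if and only if $v \in \D(\E)$.
\item If $v \in \D(\E)$, then $c_\Phi \E(v) \le \E_\Phi(u) \le C_\Phi \E(v)$, and
\begin{align}
\label{eq:main}
 \E_\Phi(u) & = \El(v) + \iint_{\R^2 \setminus \Delta} F(\Psi^{-1}(a), \Psi^{-1}(b)) J_v(da, db) .
\end{align}
\item If $\E$ is regular and $v \in \D(\E)$, then $u$ has a quasi-continuous modification $\tilde{u}$, and
\begin{align}
\label{eq:regular}
\begin{aligned}
 \E_\Phi(u) & = \El(v) + \iint_{(E \times E) \setminus \Delta} F(\tilde{u}(x), \tilde{u}(y)) J(dx, dy) \\
 & \qquad + \int_E F(\tilde{u}, 0) \, dk + \int_E F(0, \tilde{u}) \, d\hat{k} .
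\end{aligned}
\end{align}
Conversely, if $\Es$ is regular and maximally defined, and $u$ has a quasi-continuous modification for which these three integrals are finite, then $v \in \D(\E)$.
\end{enumerate}
\end{theorem}

Following~\cite{gk}, we call $\Es$ \emph{maximally defined} if its domain contains each quasi-continuous function in $L^2(E)$ whose jump and killing integrals are finite.

For $\Phi(s) = \abs{s}^p / p$ we have $w(s) = (p - 1) \abs{s}^{p - 2} \in A_\infty$, and~\eqref{eq:regular} becomes
\begin{align*}
 \E_p(u) & = \frac{4 (p - 1)}{p^2} \, \El(u\pow{p/2}) + \iint F(\tilde{u}(x), \tilde{u}(y)) J(dx, dy) + \int_E \abs{\tilde{u}}^p \, d\Bigl(\frac{p - 1}{p} \, k + \frac{1}{p} \, \hat{k}\Bigr) .
\end{align*}
When $\E$ is symmetric, $J$ is symmetric and $k = \hat{k}$, and we recover the formula of~\cite{gk}. In general the antisymmetric part of $\E$ enters only through $J$, $k$ and $\hat{k}$. Theorem~\ref{thm:main} also covers sums of powers, powers with logarithmic corrections, and any measurable $w$ lying between two positive constants. No further convex function can be added.

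\begin{theorem}[Necessity of the $A_\infty$ condition]
\label{thm:sharp}
If $\Phi'' \notin A_\infty$, then there are a regular, symmetric, strongly local Dirichlet form $\E$ on a disjoint union of intervals with $m(E) < \infty$, and a continuous $u \in L^2(E)$, such that $\Phi(u) \in L^1(E)$ and $\Psi(u) \in \D(\E)$, but
\begin{align*}
 \lim_{t \to 0^+} \E_\Phi^{(t)}(u) & = \lim_{t \to 0^+} \Rt_\Phi^{(t)}(u) = \infty .
\end{align*}
\end{theorem}

For instance, the formula fails for $\cosh s - 1$ and for the entropy-type function $(1 + \abs{s}) \log(1 + \abs{s}) - \abs{s}$. Growth conditions on $\Phi$ cannot replace $A_\infty$: if $w(s)$ is the indicator of $\abs{s} \in [0, 1] \cup [2, 3] \cup \ldots$, then $\Phi(s)$ is comparable to $s^2$, and yet Theorem~\ref{thm:sharp} applies.

We also show that the constants $c_\Phi$ and $C_\Phi$ are optimal, that the sector condition cannot be omitted, and that maximality in~(c) cannot be omitted even for symmetric pure-jump forms. The last point supplies a kind of example which the authors of~\cite{gk} say they did not know. Semi-Dirichlet forms and vector-valued $u$ are not considered here.

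\begin{corollary}[Hardy--Stein identity]
\label{cor:hs}
Let $\E$ be a Dirichlet form, $\Phi'' \in A_\infty$ and $\Phi(u) \in L^1(E)$. Then $\Psi(T_t u) \in \D(\E)$ for almost every $t > 0$, and
\begin{align*}
 \int_E \Phi(u) \, dm - \lim_{t \to \infty} \int_E \Phi(T_t u) \, dm & = \int_0^\infty \E_\Phi(T_t u) \, dt ,
\end{align*}
with the integrand given by~\eqref{eq:main}, or by~\eqref{eq:regular} if $\E$ is regular.
\end{corollary}

Section~\ref{sec:est} contains the estimates on the real line, and Section~\ref{sec:pre} the convergence results for Dirichlet forms. Theorem~\ref{thm:main} and Corollary~\ref{cor:hs} are proved in Section~\ref{sec:proof}. The proof of Theorem~\ref{thm:sharp} and the other examples are in Section~\ref{sec:example}.

\section{Elementary estimates}
\label{sec:est}

We use the following facts from Chapter~7 of~\cite{gr}. If $w \in A_\infty$, then $w(s) ds$ is a doubling measure, and there are $C > 0$ and $\delta \in (0, 1)$ such that
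\begin{align}
\label{eq:power}
 \int_{A \cap I} w & \le C \biggl(\frac{\abs{A \cap I}}{\abs{I}}\biggr)^{\delta} \int_I w
\end{align}
for all Borel sets $A$ and bounded intervals $I$. A weight $\omega$ belongs to $A_2$ if $\omega_I (1 / \omega)_I$ is bounded uniformly in $I$, and then $\omega, 1 / \omega \in A_\infty$. We always choose Borel versions of weights that are positive and finite everywhere. The letter $C$ denotes constants which may change from line to line.

For weights, the first lemma is a known description of $A_\infty$; see~\cite{sw}.

\begin{lemma}
\label{lem:rh}
We have $\Phi'' \in A_\infty$ if and only if, for some $C$ and all $a < b$,
\begin{align}
\label{eq:rh}
 (b - a) \, \Phi''((a, b)) & \le C (\Psi(b) - \Psi(a))^2 .
\end{align}
\end{lemma}

\begin{proof}
Let $I = (a, b)$. Condition~\eqref{eq:Ainfty} gives $\int_I \sqrt{w} \ge \eps \abs{I} \sqrt{\eps w_I}$, which is~\eqref{eq:rh}.

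Conversely, \eqref{eq:rh} and the Cauchy--Schwarz inequality give $\Phi''(I) \le C \int_I w$, so $\Phi''$ is absolutely continuous. With $A = \{s \in I : w(s) > w_I / (4 C)\}$, we have
\begin{align*}
 C^{-1/2} \abs{I} \sqrt{w_I} & \le \int_I \sqrt{w} \le \tfrac{1}{2} C^{-1/2} \abs{I} \sqrt{w_I} + \sqrt{\abs{A} \abs{I} w_I} .
\end{align*}
Hence $\abs{A} \ge \abs{I} / (4 C)$ whenever $w_I > 0$. In particular, the proportion of $I$ occupied by $\{w > 0\}$ is either zero or at least $1 / (4 C)$. It is continuous in $(a, b)$ and not always zero, so it is always at least $1 / (4 C)$. By Lebesgue's density theorem $w > 0$ almost everywhere, and~\eqref{eq:Ainfty} follows.
\end{proof}

For locally integrable Borel functions $h, \xi, \eta$ and $a \ne b$, let
\begin{align*}
 \av{h}(a, b) & = \frac{1}{b - a} \int_a^b h(s) ds , & K_{\xi, \eta}(a, b) & = \frac{2}{(b - a)^2} \int_a^b \xi(s) \int_a^s \eta(r) \, dr \, ds .
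\end{align*}
On the diagonal we put $\av{h}(a, a) = h(a)$ and $K_{\xi, \eta}(a, a) = \xi(a) \eta(a)$. These functions are bounded and continuous on $\R^2$ if $h, \xi, \eta$ are bounded and continuous. The kernel $K_{\xi, \eta}$ is bilinear in $\xi, \eta$, it is nonnegative if $\xi, \eta \ge 0$, and
\begin{align}
\label{eq:K}
 \abs{K_{\xi, \eta}} & \le 2 \, \av{\abs{\xi}} \; \av{\abs{\eta}} .
\end{align}
If $\omega \in A_2$, then~\eqref{eq:power}, applied to $\omega$ and to $1 / \omega$, shows that for all Borel sets $A$,
\begin{align}
\label{eq:A2}
 \av{\omega \ind_A} \; \av{\omega^{-1}} + \av{\omega} \; \av{\omega^{-1} \ind_A} & \le C \bigl(\av{\ind_A}\bigr)^\delta \qquad \text{on } \R^2 .
\end{align}

\begin{lemma}
\label{lem:weights}
Let $\Phi'' \in A_\infty$. Then $0 < c_\Phi \le C_\Phi < \infty$, the function $\Psi$ is an increasing homeomorphism of $\R$, and $\omega = (w \circ \Psi^{-1})^{-1/2}$ belongs to $A_2$. With $a' = \Psi(a)$ and $b' = \Psi(b)$,
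\begin{gather}
\label{eq:change}
 b - a = \int_{a'}^{b'} \omega , \qquad \ph(b) - \ph(a) = \int_{a'}^{b'} \frac{1}{\omega} , \\
\label{eq:FK}
 F(a, b) = \tfrac{1}{2} (b' - a')^2 K_{\omega, 1 / \omega}(a', b') .
\end{gather}
\end{lemma}

\begin{proof}
Let $S = (b - a) (\ph(b) - \ph(a))$. By the Cauchy--Schwarz inequality and~\eqref{eq:rh}, $(b' - a')^2 \le S \le C (b' - a')^2$. Next, $F(a, b)$ is the integral of $\abs{b - s} w(s)$ over the interval with endpoints $a, b$. Thus $F(a, b) \le S$. Keeping only the half of this interval adjacent to $a$ and using the doubling property, we get $F(a, b) \ge S / C$. This proves the first claim.

The function $\Psi$ is strictly increasing, and $\Psi(s)^2 \ge s \ph(s) / C \to \infty$ as $s \to \pm \infty$. For nonnegative Borel $h$ we have
\begin{align}
\label{eq:subst}
 \int_{a'}^{b'} h(\Psi^{-1}(s)) ds & = \int_a^b h(s) \sqrt{w(s)} \, ds .
\end{align}
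Taking $h = w^{\mp 1/2}$ gives~\eqref{eq:change}, and then~\eqref{eq:rh} says precisely that $\omega \in A_2$. Finally, \eqref{eq:FK} follows from~\eqref{eq:subst} and $F(a, b) = \int_a^b (\ph(s) - \ph(a)) ds$.
\end{proof}

\section{Dirichlet forms and their approximations}
\label{sec:pre}

The domain $\D(\E)$ is a Hilbert space with norm $\norm{f}_\E = (\E(f) + \norm{f}_2^2)^{1/2}$, and the weak sector condition means that $\E$ is continuous in this norm. The form $\Es$ is a symmetric Dirichlet form (Section~I.4 in~\cite{mr}). Therefore, if $h$ is $L$-Lipschitz and $h(0) = 0$, then $v \mapsto h(v)$ maps $\D(\E)$ into itself and $\norm{h(v)}_\E \le L \norm{v}_\E$. By Ancona's theorem~\cite{a}, this map is continuous.

The semigroup $T_t$ is analytic on $L^2(E)$. It extends to a strongly continuous semigroup on the dual of $\D(\E)$, whose generator has domain $\D(\E)$ (Section~1.5 in~\cite{o}). Hence $T_t$ is also strongly continuous on $\D(\E)$. For $f, g \in L^2(E)$ put $\E^{(t)}(f, g) = \frac{1}{t} \int_E (f - T_t f) g \, dm$. If $f, g \in \D(\E)$, then $\E^{(t)}(f, g) = \frac{1}{t} \int_0^t \E(T_s f, g) ds$. This yields the following known properties (compare~\cite{afrs}):
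\begin{align}
\label{eq:approx}
 \lim_{t \to 0^+} \E^{(t)}(f, g) & = \E(f, g) , & \abs{\E^{(t)}(f, g)} & \le C \norm{f}_\E \norm{g}_\E \quad \text{for } t \le 1 .
\end{align}
With $g = f - T_t f$, the second one gives
\begin{align}
\label{eq:little}
 \norm{T_t f - f}_2^2 & = o(t) \qquad \text{as } t \to 0^+ , \text{ for } f \in \D(\E) .
\end{align}
Furthermore,
\begin{align}
\label{eq:domain}
 \lim_{t \to 0^+} \frac{\norm{f}_2^2 - \norm{T_t f}_2^2}{t} & = \infty \qquad \text{for } f \in L^2(E) \setminus \D(\E) .
\end{align}
Indeed, the quotient equals $\frac{2}{t} \int_0^t \E(T_s f) ds$. If its lower limit is finite, then $T_{s_n} f$ is bounded in $\D(\E)$ for some $s_n \to 0^+$, and $f \in \D(\E)$ by weak compactness.

As usual, we extend $T_t$ and $\hat{T}_t$ to $L^1(E) + L^\infty(E)$ and to nonnegative functions. Let $u : E \to \R$ be measurable. The map $B \mapsto T_t(\ind_B(u))$ on Borel subsets of $\R$ is given by a kernel, constructed in the same way as a regular conditional distribution. We add the missing mass $1 - T_t \ind(x)$ at the point $0$ and obtain a probability kernel $\nu_t(x, db)$ such that
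\begin{align*}
 T_t(f(u))(x) & = \int_\R f(b) \nu_t(x, db) \qquad \text{for almost every } x ,
\end{align*}
whenever $f(0) = 0$ and either $f \ge 0$ or $f(u) \in L^1(E) + L^\infty(E)$. Define a measure $\Pi_t^u$ on $\R^2 \setminus \{(0, 0)\}$ by
\begin{align*}
 \iint G \, d\Pi_t^u & = \frac{1}{t} \int_E \biggl( \int_\R G(u(x), b) \nu_t(x, db) + G(0, u(x)) (1 - \hat{T}_t \ind(x)) \biggr) m(dx)
\end{align*}
for $G \ge 0$ with $G(0, 0) = 0$. If $\Psi$ is a homeomorphism, then $\Pi_t^{\Psi(u)}$ is the image of $\Pi_t^u$ under $\Psi \times \Psi$. The second term in the definition makes the two marginals equal:
\begin{align}
\label{eq:marginals}
 \iint f(a) \, d\Pi_t^u & = \iint f(b) \, d\Pi_t^u = \frac{1}{t} \int_E f(u) \, dm \qquad \text{if } f \ge 0, \ f(0) = 0 .
\end{align}
This identity is our substitute for symmetry. For $v \in L^2(E)$ and Lipschitz $f, g$ vanishing at $0$,
\begin{align}
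\label{eq:bilinear}
 \E^{(t)}(f(v), g(v)) & = \iint (f(a) - f(b)) g(a) \, d\Pi_t^v ,
\end{align}
and so, by~\eqref{eq:marginals},
\begin{align}
\label{eq:sym}
 \E^{(t)}(f(v), g(v)) + \E^{(t)}(g(v), f(v)) & = \iint (f(b) - f(a)) (g(b) - g(a)) \, d\Pi_t^v .
\end{align}

The next two lemmas are the core of the paper. The absolute continuity in the first one is a version of the energy image density theorem of Bouleau and Hirsch~\cite{bh}.

\begin{lemma}
\label{lem:key}
Let $v \in \D(\E)$ and $\Lambda_t = \tfrac{1}{2} (b - a)^2 \Pi_t^v$. There is a unique Radon measure $J_v$ satisfying~\eqref{eq:Jv}. As $t \to 0^+$, the measures $\Lambda_t$ converge weakly to a finite measure $\Lambda$ on $\R^2$, with
\begin{align}
\label{eq:Lambda}
 \Lambda & = \tfrac{1}{2} (b - a)^2 J_v \quad \text{on } \R^2 \setminus \Delta , & \Lambda(\Delta) & = \El(v) .
\end{align}
Moreover, there is a finite, absolutely continuous measure $\lambda$ on $\R$ such that for all bounded Borel functions $h$,
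\begin{align}
\label{eq:strong}
 \lim_{t \to 0^+} \int \av{h} \, d\Lambda_t & = \int \av{h} \, d\Lambda = \int_\R h \, d\lambda .
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:sym} and~\eqref{eq:approx}, the total mass of $\Lambda_t$ is $\E^{(t)}(v, v)$, and it converges to $\E(v)$.

\emph{Step 1.} Let $f, g \in C_c^\infty(\R)$ have disjoint supports. By~\eqref{eq:bilinear} and $f g = 0$,
\begin{align*}
 -\E^{(t)}(f(v) - f(0), g(v) - g(0)) & = \iint \bigl( g(a) f(b) + g(0) (f(a) - f(b)) \bigr) d\Pi_t^v .
\end{align*}
If $g(0) \ne 0$, then $f$ vanishes near $0$, so $f(v) \in L^1(E)$, and the second summand integrates to zero by~\eqref{eq:marginals}. In all cases, therefore, $\iint g(a) f(b) \, d\Pi_t^v$ converges to the right-hand side of~\eqref{eq:Jv}. Each function in $C_c(\R^2 \setminus \Delta)$ is a uniform limit of sums of such products supported in a fixed compact subset of $\R^2 \setminus \Delta$. On such a set the masses of $\Pi_t^v$ are bounded. Thus $\Pi_t^v$ converges vaguely on $\R^2 \setminus \Delta$ to a measure $J_v$, and~\eqref{eq:Jv} holds and determines $J_v$.

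\emph{Step 2.} For a Borel set $A$, let $H_A(s) = \int_0^s \ind_A$. By~\eqref{eq:sym} and~\eqref{eq:approx},
\begin{align*}
 \lambda(A) & := \Es(H_A(v), v) = \lim_{t \to 0^+} \int \av{\ind_A} \, d\Lambda_t .
\end{align*}
Clearly $\lambda$ is nonnegative, finitely additive, and zero on Lebesgue null sets. If $A_n$ decrease to the empty set, then $H_{A_n}(v)$ is bounded in $\D(\E)$ and tends to zero in $L^2(E)$. It therefore tends to zero weakly in $\D(\E)$, and $\lambda(A_n) \to 0$. So $\lambda$ is a finite absolutely continuous measure. Uniform approximation by simple functions gives $\int \av{h} \, d\Lambda_t \to \int h \, d\lambda$ for bounded Borel $h$.

\emph{Step 3.} If $A = \{\abs{s} > R\}$, then $\av{\ind_A} \ge \tfrac{1}{3}$ outside $[-2 R, 2 R]^2$. By Step~2, $\Lambda_{t_n}$ is tight for every sequence $t_n \to 0^+$. Let $\Lambda$ be a weak limit point. Step~1 identifies $\Lambda$ off the diagonal. Step~2 gives $\int \av{h} \, d\Lambda = \int h \, d\lambda$ for bounded continuous $h$, and hence, by the monotone class theorem, for bounded Borel $h$. Since $\av{h}(a, a) = h(a)$, this equality determines $\Lambda$ on the diagonal. The limit point is thus unique. Its total mass is $\E(v)$, which gives $\Lambda(\Delta) = \El(v)$.
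\end{proof}

By Hölder's inequality and~\eqref{eq:strong}, for $\delta \in (0, 1)$ and any Borel set $A$,
\begin{align}
\label{eq:small}
 \limsup_{t \to 0^+} \int \bigl(\av{\ind_A}\bigr)^\delta d(\Lambda_t + \Lambda) & \le 2 \E(v)^{1 - \delta} \lambda(A)^\delta .
\end{align}

\begin{lemma}
\label{lem:conv}
In the setting of Lemma~\ref{lem:key}, let $\omega \in A_2$, and let $\xi, \eta$ be Borel functions with $\abs{\xi} \le \omega$ and $\abs{\eta} \le 1 / \omega$. Then
\begin{align*}
 \lim_{t \to 0^+} \int K_{\xi, \eta} \, d\Lambda_t & = \int K_{\xi, \eta} \, d\Lambda .
\end{align*}
\end{lemma}

\begin{proof}
Note that $K_{\xi, \eta}$ is bounded, by~\eqref{eq:K} and the $A_2$ condition. Suppose first that $\abs{\xi}, \abs{\eta} \le M$. Given $\eps > 0$, choose continuous $\xi_0, \eta_0$, bounded by $M$, such that $h = \abs{\xi - \xi_0} + \abs{\eta - \eta_0}$ satisfies $\int h \, d\lambda < \eps$. The claim holds for $K_{\xi_0, \eta_0}$ by weak convergence, and $\abs{K_{\xi, \eta} - K_{\xi_0, \eta_0}} \le 2 M \av{h}$ by~\eqref{eq:K}. By~\eqref{eq:strong}, the upper limit of $\abs{\int K_{\xi, \eta} \, d(\Lambda_t - \Lambda)}$ is at most $4 M \eps$, and so it is zero.

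In general, let $A_n = \{\omega > n\} \cup \{\omega < 1 / n\}$, and let $\xi_n, \eta_n$ be equal to $\xi, \eta$ outside $A_n$ and to zero on $A_n$. These functions are bounded. By~\eqref{eq:K} and~\eqref{eq:A2},
\begin{align*}
 \abs{K_{\xi, \eta} - K_{\xi_n, \eta_n}} & \le C \bigl(\av{\ind_{A_n}}\bigr)^\delta .
\end{align*}
The first part and~\eqref{eq:small} bound the same upper limit by $C \lambda(A_n)^\delta$, which tends to zero.
\end{proof}

In the rest of this section $\E$ is \emph{regular}: $E$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $\D(\E) \cap C_c(E)$ is dense both in $\D(\E)$ and in $C_c(E)$. Let $E_\partial = E \cup \{\partial\}$ be the one-point compactification. Quasi-continuity refers to $\Es$ and to $E_\partial$, with functions equal to zero at $\partial$. The Beurling--Deny formula for $\Es$ reads
\begin{align}
\label{eq:bd}
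 \Es(f, g) & = \E^{\mathrm{s, c}}(f, g) + \frac{1}{2} \iint_{E_\partial^2 \setminus \Delta} (\tilde{f}(y) - \tilde{f}(x)) (\tilde{g}(y) - \tilde{g}(x)) \mathbf{J}^{\mathrm{s}}(dx, dy) .
\end{align}
Here $\E^{\mathrm{s, c}}$ is strongly local, and $\mathbf{J}^{\mathrm{s}} = J^{\mathrm{s}} + k^{\mathrm{s}} \otimes \delta_\partial + \delta_\partial \otimes k^{\mathrm{s}}$ combines the jumping and killing measures of $\Es$. The marginals of $\mathbf{J}^{\mathrm{s}}$ charge no subset of $E$ of zero capacity. See Sections~3.2 and~4.5 in~\cite{fot}.

We recall how the corresponding measures are obtained for $\E$ (compare~\cite{hms}). Let $\mathscr{C}$ be the algebra of functions $f$ on $E_\partial$ such that $f - f(\partial) \in \D(\E) \cap C_c(E)$. Now $T_t$ has a kernel on $E$, and we may define the analogue of $\Pi_t^u$ on $E_\partial^2$, with $\partial$ in the role of $0$. The argument of Step~1 above shows that these measures converge vaguely on $E_\partial^2 \setminus \Delta$ to the unique Radon measure $\mathbf{J}$ such that
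\begin{align}
\label{eq:J}
 \iint g(x) f(y) \mathbf{J}(dx, dy) & = -\E(f - f(\partial), g - g(\partial))
\end{align}
for all $f, g \in \mathscr{C}$ with disjoint supports. The measures $J$, $k$ and $\hat{k}$ are defined by
\begin{align*}
 \mathbf{J} & = J + k \otimes \delta_\partial + \delta_\partial \otimes \hat{k} ,
\end{align*}
with $J$ carried by $E \times E$. By~\eqref{eq:bd} and strong locality, $\mathbf{J}^{\mathrm{s}}$ satisfies~\eqref{eq:J} with $\Es$ in place of $\E$. By uniqueness, $\mathbf{J}^{\mathrm{s}}$ is the symmetrisation of $\mathbf{J}$. In particular, $\mathbf{J} \le 2 \mathbf{J}^{\mathrm{s}}$.

\begin{lemma}
\label{lem:regular}
If $\E$ is regular and $v \in \D(\E)$, then $J_v$ is the restriction to $\R^2 \setminus \Delta$ of the image of $\mathbf{J}$ under $\tilde{v} \times \tilde{v}$, and $\El(v) = \E^{\mathrm{s, c}}(v, v)$.
\end{lemma}

\begin{proof}
Choose $v_n \in \D(\E) \cap C_c(E)$ converging to $v$ in $\D(\E)$ and to $\tilde{v}$ quasi-everywhere (Theorem~2.1.4 in~\cite{fot}). For $f, g \in C_c^\infty(\R)$ with disjoint supports, \eqref{eq:J} gives
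\begin{align*}
 \iint g(v_n(x)) f(v_n(y)) \mathbf{J}(dx, dy) & = -\E(f(v_n) - f(0), g(v_n) - g(0)) .
\end{align*}
The right-hand side converges to that of~\eqref{eq:Jv} by Ancona's theorem. The integrand converges $\mathbf{J}$-almost everywhere to $g(\tilde{v}(x)) f(\tilde{v}(y))$. Its absolute value is at most $C (v_n(y) - v_n(x))^2$, and this bound converges in $L^1(\mathbf{J})$ by~\eqref{eq:bd}. We may thus pass to the limit, and the first claim follows from the uniqueness of $J_v$. The second one follows by comparing~\eqref{eq:local} with~\eqref{eq:bd}.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

The proof has three parts. In all of them $\omega$ is the weight from Lemma~\ref{lem:weights}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part I]
We show that both limits are infinite if $v \notin \D(\E)$.

Since $\ph(0) = 0$, we have $\Phi(s) = F(0, s)$, so $\Phi$ is comparable to $\Psi^2$ and $v \in L^2(E)$. Also $\Phi(s) \ge \abs{s} / C$ for $\abs{s} \ge 1$, so $u \in L^1(E) + L^\infty(E)$. Each of $F(a, b)$, $\Phi(a)$, $\Phi(b)$ and $a \ph(a)$ is bounded by $C (\Psi(a)^2 + \Psi(b)^2)$, and hence is $\Pi_t^u$-integrable. It follows that $b \ph(a)$ is integrable too. Thus $\E_\Phi^{(t)}(u)$ is well defined, and by~\eqref{eq:marginals},
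\begin{align}
\label{eq:EF}
 \E_\Phi^{(t)}(u) & = \iint (a - b) \ph(a) \, d\Pi_t^u = \iint F \, d\Pi_t^u .
\end{align}
Together with~\eqref{eq:sym}, this gives
\begin{align}
\label{eq:comp}
 c_\Phi \E^{(t)}(v, v) & \le \E_\Phi^{(t)}(u) \le C_\Phi \E^{(t)}(v, v) .
\end{align}
By Jensen's inequality and the definition of $F$,
\begin{align}
\label{eq:RE}
 0 & \le \Rt_\Phi^{(t)}(u) = \E_\Phi^{(t)}(u) - \frac{1}{t} \int_E F(u, T_t u) \, dm \le \E_\Phi^{(t)}(u) .
\end{align}

Let $\nu_t$ be the kernel associated with $u$, and $c = T_t u(x) = \int b \, \nu_t(x, db)$. Then
\begin{align*}
 T_t(\Phi(u))(x) - \Phi(c) & = \int F(c, b) \nu_t(x, db) \ge \frac{c_\Phi}{2} \int (\Psi(b) - \Psi(c))^2 \nu_t(x, db) \\
 & \ge \frac{c_\Phi}{2} \bigl( T_t(v^2)(x) - (T_t v(x))^2 \bigr) ,
\end{align*}
because the variance minimises the mean square deviation. We add the inequality $(1 - \hat{T}_t \ind) \Phi(u) \ge \tfrac{1}{2} c_\Phi (1 - \hat{T}_t \ind) v^2$ and integrate over $E$. The result is
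\begin{align*}
 \Rt_\Phi^{(t)}(u) & \ge \frac{c_\Phi}{2} \, \frac{\norm{v}_2^2 - \norm{T_t v}_2^2}{t} .
\end{align*}
The claim follows from~\eqref{eq:domain} and~\eqref{eq:RE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part II]
Let $v \in \D(\E)$. We find the limit of $\E_\Phi^{(t)}(u)$ and prove~(b) and~(c). By~\eqref{eq:EF}, \eqref{eq:FK} and Lemma~\ref{lem:conv},
\begin{align}
\label{eq:limit}
 \E_\Phi^{(t)}(u) & = \int K_{\omega, 1 / \omega} \, d\Lambda_t \to \int K_{\omega, 1 / \omega} \, d\Lambda =: \E_\Phi(u) < \infty .
\end{align}
On the diagonal $K_{\omega, 1 / \omega} = 1$, so~\eqref{eq:Lambda} and~\eqref{eq:FK} turn this into~\eqref{eq:main}. The two-sided bound in~(b) follows from~\eqref{eq:comp}.

If $\E$ is regular, then $\tilde{u} = \Psi^{-1}(\tilde{v})$ is quasi-continuous, and Lemma~\ref{lem:regular} turns~\eqref{eq:main} into~\eqref{eq:regular}. For the converse in~(c), note that the three integrals add up to $\iint F(\tilde{u}(x), \tilde{u}(y)) \mathbf{J}(dx, dy)$. This is at least $\tfrac{1}{2} c_\Phi \iint (\Psi(\tilde{u}(y)) - \Psi(\tilde{u}(x)))^2 \mathbf{J}^{\mathrm{s}}(dx, dy)$, so maximality gives $v \in \D(\E)$.
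\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part III]
Let $v \in \D(\E)$. By~\eqref{eq:RE} and~\eqref{eq:limit}, it remains to show that
\begin{align}
\label{eq:goal}
 \liminf_{t \to 0^+} \Rt_\Phi^{(t)}(u) & \ge \E_\Phi(u) .
\end{align}

\emph{Step 1.} Define $\Phi_N$ by $\Phi_N'' = \min\{w, N\}$ and $\Phi_N(0) = \Phi_N'(0) = 0$, and let $\ph_N$, $F_N$ be the corresponding functions. Since $\Phi - \Phi_N$ is convex, nonnegative and zero at $0$, Jensen's inequality gives $\Rt_\Phi^{(t)}(u) \ge \Rt_{\Phi_N}^{(t)}(u)$. As $\Phi_N \le \Phi$ and $\abs{\ph_N} \le \abs{\ph}$, formulae~\eqref{eq:EF} and~\eqref{eq:RE} hold for $\Phi_N$. By~\eqref{eq:subst}, formula~\eqref{eq:FK} holds for $F_N$ with $\eta_N = \min\{1 / \omega, N \omega\}$ in place of $1 / \omega$. Hence
\begin{align*}
 \Rt_\Phi^{(t)}(u) & \ge \int K_{\omega, \eta_N} \, d\Lambda_t - \frac{1}{t} \int_E F_N(u, T_t u) \, dm .
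\end{align*}
By Lemma~\ref{lem:conv}, the first term converges to $\int K_{\omega, \eta_N} \, d\Lambda$, and this increases to $\E_\Phi(u)$ as $N \to \infty$. So~\eqref{eq:goal} will follow once we prove that, for fixed $N$,
\begin{align}
\label{eq:goal2}
 \int_E F_N(u, T_t u) \, dm & = o(t) .
\end{align}

\emph{Step 2.} For $M > 0$, write $s = \theta(s) + \rho(s)$, where
\begin{align*}
 \theta(s) & = \int_0^s \ind_{\{w \ge M^{-2}\}} , & \rho(s) & = \int_0^s \ind_{\{w < M^{-2}\}} .
\end{align*}
Let $A_M = \{\omega > M\}$. By~\eqref{eq:subst}, $\theta \circ \Psi^{-1}$ is the primitive of $\omega \ind_{\R \setminus A_M}$. It is Lipschitz, and so $z = \theta(u)$ belongs to $\D(\E)$. Similarly, $\rho \circ \Psi^{-1}$ is the primitive of $\omega \ind_{A_M}$. By~\eqref{eq:change} and~\eqref{eq:A2}, the function $G(a, b) = \abs{\rho(b) - \rho(a)} \, \abs{\ph(b) - \ph(a)}$ satisfies
\begin{align*}
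 G(a, b) & \le C (b' - a')^2 \bigl(\av{\ind_{A_M}}(a', b')\bigr)^\delta ,
\end{align*}
where $a' = \Psi(a)$ and $b' = \Psi(b)$. Thus, by~\eqref{eq:small}, with $C$ independent of $M$,
\begin{align}
\label{eq:G}
 \limsup_{t \to 0^+} \iint G \, d\Pi_t^u & \le C \lambda(A_M)^\delta .
\end{align}

\emph{Step 3.} Fix $x$, and write $a = u(x)$, $c = T_t u(x)$, $q = \ph_N(c) - \ph_N(a)$ and $S = q (c - a)$. Then $F_N(a, c) \le S$ and $q^2 \le N S$. We have
\begin{align*}
 S & = q \, (T_t z(x) - z(x)) + \int q \, (\rho(b) - \rho(a)) \nu_t(x, db) .
\end{align*}
The first term is at most $\tfrac{1}{4} S + N (T_t z(x) - z(x))^2$. For the integrand we distinguish two cases. If $\abs{b - a} \le \tfrac{1}{4} \abs{c - a}$, it is at most $\tfrac{1}{4} S$, because $\rho$ is $1$-Lipschitz. Otherwise, the interval between $a$ and $c$ is contained in the ninefold dilate of the interval between $a$ and $b$. By the doubling property,
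\begin{align*}
 \abs{q} & \le \abs{\ph(c) - \ph(a)} \le C \abs{\ph(b) - \ph(a)} ,
\end{align*}
and the integrand is at most $C G(a, b)$. Since $\nu_t(x, \cdot)$ is a probability measure, we obtain
\begin{align*}
 \tfrac{1}{2} S & \le N (T_t z(x) - z(x))^2 + C \int G(a, b) \nu_t(x, db) .
\end{align*}
We integrate over $x$, divide by $t$, and use~\eqref{eq:little} and~\eqref{eq:G}:
\begin{align*}
 \limsup_{t \to 0^+} \frac{1}{t} \int_E F_N(u, T_t u) \, dm & \le C \lambda(A_M)^\delta .
\end{align*}
Letting $M \to \infty$ proves~\eqref{eq:goal2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hs}]
The function $H(t) = \int_E \Phi(T_t u) \, dm$ is nonincreasing. Let $v_t = \Psi(T_t u)$. By~\eqref{eq:RE} and~\eqref{eq:comp},
\begin{align*}
 0 & \le H(t) - H(t + h) \le C_\Phi \, h \, \E^{(h)}(v_t, v_t) = C_\Phi \int_E (v_t - T_h v_t) v_t \, dm ,
\end{align*}
so $H$ is right-continuous. By Theorem~\ref{thm:main}, its right derivative at $t$ is $-\E_\Phi(T_t u)$. As $H$ is monotone and bounded, $\E_\Phi(T_t u)$ is integrable in $t$, and in particular $v_t \in \D(\E)$ for almost every $t$. For such $t$ and $h \le 1$, \eqref{eq:approx} and Theorem~\ref{thm:main}(b) give
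\begin{align*}
 \frac{H(t) - H(t + h)}{h} & \le C \norm{v_t}_\E^2 \le C \bigl( \E_\Phi(T_t u) + H(0) \bigr) .
\end{align*}
Integrate the quotient over $t \in (0, \tau)$ and let $h \to 0^+$. Right-continuity and dominated convergence yield $H(0) - H(\tau) = \int_0^\tau \E_\Phi(T_t u) \, dt$. Now let $\tau \to \infty$.
\end{proof}

\section{Examples: sharpness of the assumptions}
\label{sec:example}

The proof of Theorem~\ref{thm:sharp} uses diffusions with very sticky endpoints. Over a long range of times they behave like two-point Markov chains, and for such chains the rate of decay is the left-hand side of~\eqref{eq:rh} instead of the right-hand side.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1.} On $[0, 1]$ with the measure $m_\eps = \delta_0 + \delta_1 + \eps \, dx$, consider the form $\E_0(f) = \int_0^1 (f')^2 dx$ with domain $H^1(0, 1)$. It is regular, symmetric and strongly local, and its semigroup $T_t^\eps$ preserves constants. Let $u : [0, 1] \to [a, b]$ be continuous, with $u(0) = a$ and $u(1) = b$. Let $h_t$ be the affine function with values
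\begin{align*}
 a_t & = a + \tfrac{1}{2} (b - a) (1 - e^{-2 t}) , & b_t & = b - \tfrac{1}{2} (b - a) (1 - e^{-2 t})
\end{align*}
at $0$ and $1$. Since $\partial_t a_t = -\partial_t b_t = b_t - a_t$, for $g \in H^1(0, 1)$ we have
\begin{align*}
 \int g \, \partial_t h_t \, dm_\eps + \E_0(h_t, g) & = \eps \int_0^1 g \, \partial_t h_t \, dx .
\end{align*}
With $g = e_t = T_t^\eps u - h_t$ and norms taken in $L^2(m_\eps)$, this gives $\tfrac{1}{2} \tfrac{d}{dt} \norm{e_t}^2 \le \sqrt{\eps} \, (b - a) \norm{e_t}$. Also $\norm{e_0} \le \sqrt{\eps} \, (b - a)$, so $\norm{e_t} \le \sqrt{\eps} \, (b - a) (1 + t)$. As $T_t^\eps u$ takes values in $[a, b]$, we conclude that
\begin{align*}
 P_\eps(t) & := \int (\Phi(u) - \Phi(T_t^\eps u)) \, dm_\eps \to P_0(t) := \Phi(a) + \Phi(b) - \Phi(a_t) - \Phi(b_t)
\end{align*}
as $\eps \to 0^+$, uniformly in $t \in [0, 1]$. The right derivative of $P_0$ at $0$ is $S = (b - a) \Phi''((a, b))$. Therefore, if $S > 0$, there is $\tau \in (0, 1]$ with the following property: for each $\tau' \in (0, \tau)$ and all sufficiently small $\eps$,
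\begin{align}
\label{eq:window}
 P_\eps(t) & \ge \tfrac{1}{2} S t \qquad \text{for } t \in [\tau', \tau] .
\end{align}

\emph{Step 2.} By Lemma~\ref{lem:rh}, for $j = 1, 2, \ldots$ there are $a^j < b^j$ such that
\begin{align*}
 S_j & := (b^j - a^j) \Phi''((a^j, b^j)) > 4^j (\Psi(b^j) - \Psi(a^j))^2 .
\end{align*}
Choose $\kappa_j > 0$ so that the increment of $\Psi(s) + \kappa_j s$ over $[a^j, b^j]$ equals $d_j = 2^{-j} \sqrt{S_j}$. Let $u_j$ be the increasing bijection of $[0, 1]$ onto $[a^j, b^j]$ for which $\Psi(u_j) + \kappa_j u_j$ is affine. Then $\Psi(u_j)$ is $d_j$-Lipschitz. Put $c_j = 2^j / S_j$, so that $c_j d_j^2 = 2^{-j}$, and let $\tau_j$ be the number given by Step~1 for $u_j$.

Choose $\mu_j > 0$ so small that $t_j = \mu_j \tau_j / c_j$ decreases strictly to zero, and
\begin{align*}
 \mu_j \sup_{a^j \le s \le b^j} \bigl( 1 + s^2 + \Phi(s) + \Psi(s)^2 + \ph(s)^2 \bigr) & \le 2^{-j} .
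\end{align*}
Then choose $\eps_j \le 1$ for which~\eqref{eq:window} holds for $u_j$ on $[c_j t_{j + 1} / \mu_j, \tau_j]$.

\emph{Step 3.} Let $E$ be the disjoint union of countably many copies of $[0, 1]$. On the $j$th copy take the measure $\mu_j m_{\eps_j}$, the form $c_j \E_0$ and the function $u = u_j$, and let $\E$ be the direct sum of these forms. It is regular, symmetric and strongly local. We have $m(E) < \infty$, $\Phi(u) \in L^1(E)$, and $u, \ph(u), \Psi(u) \in L^2(E)$. Moreover, $\sum_j c_j \E_0(\Psi(u_j)) \le \sum_j 2^{-j} = 1$, so $\Psi(u) \in \D(\E)$.

On the $j$th copy the semigroup is $T^{\eps_j}_{c_j t / \mu_j}$, and every copy contributes a nonnegative amount to $\Rt_\Phi^{(t)}(u)$. For $t \in [t_{j + 1}, t_j]$, convexity and~\eqref{eq:window} give
\begin{align*}
 \E_\Phi^{(t)}(u) & \ge \Rt_\Phi^{(t)}(u) \ge \tfrac{1}{2} c_j S_j = 2^{j - 1} . \qedhere
\end{align*}
\end{proof}

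In the examples below $\Phi'' \in A_\infty$.

\begin{example}[The constants]
Fix $a \ne b$. Consider a cycle of $n + 1$ points with counting measure, and the Markov chain which moves to the next point at unit rate. Let $\Psi(u)$ go from $\Psi(b)$ to $\Psi(a)$ in $n$ equal steps, so that the remaining step takes $u$ from $a$ to $b$. Then $\E_\Phi(u) = F(a, b) + O(1 / n)$ and $\E(\Psi(u)) = \tfrac{1}{2} (\Psi(b) - \Psi(a))^2 + O(1 / n)$. Thus $c_\Phi$ and $C_\Phi$ in Theorem~\ref{thm:main}(b) are optimal.

If $\E$ is symmetric, so is $\Pi_t^u$. By~\eqref{eq:EF}, we may then replace $2 F(a, b)$ by $(b - a) (\ph(b) - \ph(a))$ in the definition of the constants. For powers, Lemma~2.1 in~\cite{gk} then gives the two-sided bound stated in that paper.
\end{example}

\begin{example}[The sector condition]
Let $\Phi(s) = \abs{s}^p / p$ with $p \ne 2$. Let $E = (0, 1) \times (\R / 2 \pi \mathds{Z})$ carry the uniform probability measure, and $T_t f(r, \vartheta) = f(r, \vartheta + t / r)$. This semigroup is strongly continuous, and both it and its dual are Markovian. It preserves $m$, so $\Rt_\Phi^{(t)} = 0$. We construct a bounded $u$ such that $\E^{(t)}(\Psi(u), \Psi(u))$ has a finite limit, while $\E_\Phi^{(t)}(u)$ has no limit.

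Let $u_c(\vartheta) = \Psi^{-1}(c + \cos \vartheta)$ and $u(r, \vartheta) = u_{c(r)}(\vartheta)$, with $c(r)$ to be chosen. Let $Q_c(h)$ be the mean of $F(u_c(\vartheta), u_c(\vartheta + h))$ over $\vartheta$. The substitution $h = t / r$ gives
\begin{align*}
 \E^{(t)}(\Psi(u), \Psi(u)) & = \int_t^\infty \frac{1 - \cos h}{2 h^2} \, dh \to \frac{\pi}{4} , & \E_\Phi^{(t)}(u) & = \int_t^\infty \frac{Q_{c(t / h)}(h)}{h^2} \, dh .
\end{align*}
We have $0 \le Q_c(h) \le C (1 - \cos h)$. Since $\omega$ is a multiple of a power of $\abs{s}$, formula~\eqref{eq:FK} shows that $Q_c(h) \to \tfrac{1}{2} (1 - \cos h)$ as $c \to \infty$. The substitution $\vartheta \mapsto -\vartheta - h$ exchanges the arguments of $F$, and for $a \ne b$,
\begin{align*}
 F(a, b) + F(b, a) & = (b - a) (\ph(b) - \ph(a)) > (\Psi(b) - \Psi(a))^2 .
\end{align*}
Hence $Q_0(h) > \tfrac{1}{2} (1 - \cos h)$ for almost every $h$. So $I(c) = \int_0^\infty Q_c(h) h^{-2} dh$ satisfies $I(0) > \pi / 4 = \lim_{c \to \infty} I(c)$, and we may fix $c_1$ with $I(c_1) \ne I(0)$.

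For $r \in (1 / (n + 1)!, 1 / n!]$, let $c(r) = 0$ if $n$ is even and $c(r) = c_1$ if $n$ is odd. If $t_n = 1 / (n! \sqrt{n + 1})$, then $t_n / h$ lies in this interval whenever $1 / \sqrt{n + 1} \le h < \sqrt{n + 1}$. Thus $\E_\Phi^{(t_n)}(u)$ tends to $I(0)$ along even $n$ and to $I(c_1)$ along odd $n$.
\end{example}

\begin{example}[Maximality]
Here we use the trace of Brownian motion on a Cantor set. Traces of this type, including pure-jump forms with proper regular subspaces, were studied by Li and Ying~\cite{ly}. Let $E \subset [0, 1]$ be the ternary Cantor set, with gaps $(x_i, y_i)$, and let $m$ be the Cantor measure. On the space $\D(\E)$ of restrictions to $E$ of functions in $H^1(0, 1)$, define
\begin{align*}
 \E(f) & = \sum_i \frac{(f(y_i) - f(x_i))^2}{y_i - x_i} .
\end{align*}
Extend $f \in \D(\E)$ affinely across the gaps. The extension is in $H^1(0, 1)$, and since $E$ has zero length, $\E(f) = \int_0^1 (f')^2 dx$. Therefore $\norm{f}_\E$ is equivalent to the $H^1$ norm of the extension, and $\E$ is closed. Normal contractions operate on $\E$, and $\D(\E)$ consists of continuous functions and contains the polynomials. Thus $\E$ is a regular symmetric Dirichlet form, and it is pure-jump.

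The Cantor function $f$ is continuous, and $f(x_i) = f(y_i)$ for all $i$. It is not in $\D(\E)$, because only constants in $\D(\E)$ have zero energy. So $\E$ is not maximally defined. For $u = \Psi^{-1}(f)$, all three integrals in~\eqref{eq:regular} vanish, but $\E_\Phi(u) = \infty$.
\end{example}

\end{document}
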